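\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{eucal}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\Bij}{Bij}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Tot}{Tot}

\title[Finite presentation of the cohomology of $\FI$-modules]{Finite presentation of the cohomology of $\FI$-modules\\ via infinite shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
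\subjclass[2020]{20C30, 20J06}

\begin{document}

\begin{abstract}
Nagpal and Snowden proved that if $M$ is a finitely generated $\FI$-module over a noetherian ring, then $\bigoplus_n \rH^t(S_n,M_n)$ agrees in large degrees with a finitely presented module over the divided power algebra, functorially in $M$. We give a short proof. The finitely presented module comes from an explicit complex that is exact in $M$, and its properties follow from one induction on the degree of generation. Apart from textbook algebra, we quote only Nakaoka's stability theorem. In particular, we do not use the noetherian property of $\FI$-modules, the shift theorem, or derived saturation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main theorem}

With constant coefficients, the cohomology of $S_n$ in a fixed degree is eventually independent of $n$:

\begin{theorem}[Nakaoka \cite{nakaoka}] \label{thm:nakaoka}
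Let $A$ be an abelian group, with the symmetric groups acting trivially. If $n>2t$ then restriction $\rH^t(S_n,A) \to \rH^t(S_{n-1},A)$ is bijective.
\end{theorem}

(This form follows from the statement for integral homology by the universal coefficient theorem.) Stability fails for twisted coefficients. However, Nagpal \cite{nagpal} showed that if $M$ is a finitely generated $\FI$-module over a field of positive characteristic, then $\dim \rH^t(S_n,M_n)$ is eventually periodic in $n$. Nagpal and Snowden traced this periodicity to a module structure that exists over any commutative ring $\bk$. Let $\bD$ be the divided power algebra over $\bk$ in one variable. Transfer maps make
\begin{displaymath}
\Gamma^t(M)=\bigoplus_{n \ge 0} \rH^t(S_n,M_n)
\end{displaymath}
into a graded $\bD$-module (see \S \ref{ss:gamma}), and their main result \cite[Theorem~1.2]{periodicity} is the following.

\begin{theorem}[Main theorem] \label{thm:main}
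Let $\bk$ be a commutative noetherian ring and let $t \ge 0$. There is a functor $K^t$ from $\FI$-modules over $\bk$ to graded $\bD$-modules, and a natural $\bD$-linear map $\eta \colon \Gamma^t(M) \to K^t(M)$, such that for every finitely generated $M$:
\begin{enumerate}
\item $K^t(M)$ is finitely presented.
\item $\eta$ is bijective in all sufficiently large degrees.
\end{enumerate}
\end{theorem}

In this paper we deduce Theorem~\ref{thm:main} directly from Theorem~\ref{thm:nakaoka}.

\begin{remark}
The paper \cite{periodicity} also gives an explicit range in (b) and, over a field, bounds on the period and its onset. We do not reprove these supplements. Our module $K^t(M)$ is isomorphic to the one constructed there (Remark~\ref{rmk:compare}), so they apply to it.
\end{remark}

\subsection{Overview of the proof}

The proof in \cite{periodicity} first treats induced $\FI$-modules, and then passes to general ones by means of structure theory. The noetherian property \cite{cefn} and the shift theorem \cite{nagpal} yield a resolution of $M$, up to torsion, by semi-induced modules. That resolution is not functorial. It is therefore identified with the derived saturation of $M$, using a Serre quotient category and a theorem of Djament \cite{djament}.

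We replace all of this by one formula. Evaluate $M$ on infinite sets by taking colimits, and let $C(M)$ be the complex whose value on a finite set $S$ is
\begin{displaymath}
M(S \sqcup \Omega_0) \to M(S \sqcup \Omega_0 \sqcup \Omega_1) \to M(S \sqcup \Omega_0 \sqcup \Omega_1 \sqcup \Omega_2) \to \cdots,
\end{displaymath}
where the $\Omega_i$ are copies of an infinite set. We let $K^t(M)$ be $\Gamma^t$ of this complex. Functoriality is then automatic. Moreover, $C$ is exact, kills torsion modules, and resolves induced modules. Since $C$ is exact and $\bD$ is coherent, the properties we need pass from any two terms of a short exact sequence to the third. So we never have to resolve $M$ by well-behaved modules. It is enough to split off one induced quotient, observe that a shift of the remainder is generated in lower degrees, and use induction.

The induced case also becomes shorter. In \cite{periodicity}, a connection is built on $\rH^t(S_d \times S_{n-d},V)$ from a lemma of Dold and then moved across the Shapiro isomorphism, which must be shown to be $\bD$-linear. We define the connection directly on $\Gamma^t$. Its Leibniz rule amounts to sorting subsets according to whether they contain a given point.

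\subsection{Relation to previous work}

The plan of treating induced modules with a connection, and then appealing to coherence, is due to Nagpal and Snowden. Proposition~\ref{prop:connection} is \cite[Proposition~3.2(d)]{periodicity}, and goes back to Dold \cite{dold}. Nagpal, Sam and Snowden \cite[\S\S 2--3]{nss} obtain Dold's Leibniz rule, for constant field coefficients, by passing to derived functors; we use the same principle. The coherence of $\bD$ is \cite[Theorem~4.1]{dp}. We include a proof so that this step is not left to a citation, and claim no originality for the statement or the method.

The infinite shift was introduced by Ramos \cite{ramos}, who used it to give a functorial version of Nagpal's resolution. Our complex is the standard cosimplicial construction applied to the infinite shift. The action of partial injections on induced modules is from \cite{cef}. The ascending chain in Proposition~\ref{prop:step} is the device used to prove noetherianity in \cite[\S 2.2]{cefn}. Our contribution is the use of the exact functor $C$, and the resulting induction that bypasses the structure theory.

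\subsection{Outline of paper}

In \S \ref{s:fi} we construct $C(M)$ and prepare the inductive step. In \S \ref{s:dp} we prove the two facts about $\bD$ that we need. In \S \ref{s:coh} we treat induced modules and prove Theorem~\ref{thm:main}. Throughout, $\bk$ is a commutative noetherian ring and $[n]=\{1,\ldots,n\}$.

\section{$\FI$-modules and their shifts} \label{s:fi}

\subsection{Definitions} \label{ss:defs}

An {\bf $\FI$-module} is a functor $M$ from finite sets and injections to $\bk$-modules; we put $M_n=M([n])$. It is {\bf finitely generated in degrees $\le d$} if it is generated by finitely many elements of $M_0,\ldots,M_d$. In that case each $M_n$ is a finitely generated $\bk$-module. It is {\bf torsion} if each of its elements is killed by some injection. For an infinite set $U$, let $M(U)$ be the colimit of $M(S)$ over the finite subsets $S \subset U$. This is functorial for injections and exact in $M$, and it vanishes if $M$ is torsion.

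Let $V$ be a $\bk[S_d]$-module. For a $d$-element set $T$, put $V(T)=\bk[\Bij([d],T)] \otimes_{\bk[S_d]} V$, so that $V([d])=V$. The {\bf induced} $\FI$-module $\cI(V)$ is given, on finite and infinite sets alike, by
\begin{displaymath}
\cI(V)(S)=\bigoplus_{T \subset S,\ |T|=d} V(T).
\end{displaymath}
It is generated in degree $d$. The functor $\cI$ is exact and left adjoint to $M \mapsto M_d$. Note that $\cI(V)(S)$ is even functorial for partially defined injections $f$: the summand $V(T)$ maps to $V(f(T))$ if $f$ is defined on all of $T$, and to zero otherwise.

The {\bf shift} $\Sigma^N M$ is the $\FI$-module $S \mapsto M(S \sqcup [N])$, and $\Sigma=\Sigma^1$. The natural map $\iota \colon M \to \Sigma^N M$ has torsion kernel. For an induced module, $\iota$ has a retraction
\begin{displaymath}
\pi \colon \Sigma^N \cI(V) \to \cI(V),
\end{displaymath}
whose kernel, evaluated on $S$, is the sum of the $V(T)$ such that $T \subset S \sqcup [N]$ meets $[N]$. Such a summand comes from the subset $T \cap S$ of $S$, which has fewer than $d$ elements. Thus, if $V$ is finitely generated, then $\ker(\pi)$ is finitely generated in degrees $\le d-1$.

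\subsection{The complex of infinite shifts}

Let $\Omega_0,\Omega_1,\ldots$ be disjoint copies of the set of natural numbers. For $j \ge -1$, define an $\FI$-module $C^j(M)$ by
\begin{displaymath}
C^j(M)(S)=M(S \sqcup \Omega_0 \sqcup \cdots \sqcup \Omega_j).
\end{displaymath}
In particular, $C^{-1}(M)=M$. For $0 \le i \le j$, let $\partial^i \colon C^{j-1}(M) \to C^j(M)$ be induced by the injection that fixes $S$ and $\Omega_0,\ldots,\Omega_{i-1}$, and moves $\Omega_b$ to $\Omega_{b+1}$ for $b \ge i$. These are the usual coface maps, so $\partial=\sum_i (-1)^i \partial^i$ squares to zero. We write $\tC(M)$ for the complex
\begin{displaymath}
0 \to M \to C^0(M) \to C^1(M) \to \cdots,
\end{displaymath}
and $C(M)$ for its part in cohomological degrees $\ge 0$.

\begin{proposition} \label{prop:complex}
The functors $C$ and $\tC$ are exact, and:
\begin{enumerate}
\item $\tC(\Sigma^N M)_n \cong \tC(M)_{n+N}$.
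\item If $M$ is torsion then $C(M)=0$.
\item If $M$ is induced then $\tC(M)$ is acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything but (c) is immediate from \S \ref{ss:defs}. For (c), let $h \colon C^j(M) \to C^{j-1}(M)$ be induced by the partial injection that fixes $S$, is undefined on $\Omega_0$, and moves $\Omega_b$ to $\Omega_{b-1}$ for $b \ge 1$. Then $h \partial^0=\id$ and $h\partial^i=\partial^{i-1} h$ for $i \ge 1$. Hence $h\partial+\partial h=\id$.
\end{proof}

\subsection{Lowering the degree of generation}

\begin{proposition} \label{prop:step}
Let $V$ be a finitely generated $\bk[S_d]$-module and let $M$ be a quotient of $\cI(V)$. There is a $\bk[S_d]$-submodule $W \subset V$ and an exact sequence
\begin{displaymath}
0 \to Q \to M \to \cI(V/W) \to 0
\end{displaymath}
such that $\Sigma^N Q$ is finitely generated in degrees $\le d-1$ for some $N$.
\end{proposition}

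\begin{proof}
Write $M=\cI(V)/R$. For $n \ge d$, let $W_n \subset V$ be the projection of $R_n \subset \cI(V)_n$ to the summand $V([d])$. These form an ascending chain of $\bk[S_d]$-submodules of $V$. As $\bk$ is noetherian, the chain has a largest member $W=W_{d+N}$. Since $S_n$ preserves $R_n$ and permutes the $d$-element subsets of $[n]$ transitively, we have $R \subset \cI(W)$. We obtain the exact sequence with $Q=\cI(W)/R$.

The map $\pi \colon \Sigma^N \cI(W) \to \cI(W)$, restricted to $\Sigma^N R$, is surjective in degree $d$ by the choice of $N$, and is therefore surjective. Thus $\Sigma^N \cI(W)=\Sigma^N R+\ker(\pi)$, and so $\Sigma^N Q$ is a quotient of $\ker(\pi)$. The latter is finitely generated in degrees $\le d-1$.
\end{proof}

\section{Modules over the divided power algebra} \label{s:dp}

\subsection{Coherence}

The graded $\bk$-algebra $\bD$ has a basis $x^{[0]},x^{[1]},\ldots$, where $x^{[n]}$ has degree $n$ and $x^{[n]}x^{[m]}=\binom{n+m}{n}x^{[n+m]}$.

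Recall that a module is {\bf coherent} if it is finitely generated and its finitely generated submodules are finitely presented; a ring is coherent if it is so as a module over itself. Coherent modules are closed under kernels, cokernels and extensions, and over a coherent ring they are exactly the finitely presented modules \cite[Tag~05CU]{stacks}. A graded module that is finitely presented has a finite homogeneous presentation, so gradings can be ignored here.

\begin{proposition} \label{prop:coherent}
The ring $\bD$ is coherent.
\end{proposition}

\begin{proof}
By noetherian induction, we may assume that for every non-zero ideal $\fa$ of $\bk$, the divided power algebra $\bD/\fa\bD$ over $\bk/\fa$ is a coherent ring. It is then a coherent $\bD$-module, since $\fa\bD$ is finitely generated. If $a \in \bk$ is a non-zero zerodivisor, then $\bD$ is an extension of $\bD/a\bD$ by $a\bD \cong \bD/\ann(a)\bD$, and we are done. So assume that $\bk$ is a domain, and let $J=(f_1,\ldots,f_r)$ be a non-zero ideal of $\bD$. We must show that $J$ is finitely presented.

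If $\bk$ has characteristic $p>0$, then $\bD=\bk[y_0,y_1,\ldots]/(y_0^p,y_1^p,\ldots)$ with $y_i=x^{[p^i]}$. The $f_i$ lie in the subalgebra $B$ generated by $y_0,\ldots,y_s$, for some $s$. Since $B$ is noetherian and $\bD$ is free over $B$, the ideal $J \cong \bD \otimes_B (f_1B+\cdots+f_rB)$ is finitely presented.

If $\bk$ has characteristic $0$ and fraction field $F$, then $\bk[x] \subset \bD \subset F[x]$ with $x^{[n]}=x^n/n!$. Let $f$ be a greatest common divisor of the $f_i$ in $F[x]$, scaled so that each $g_i=f_i/f$ lies in $\bk[x]$. Then $J$ is isomorphic to the ideal $J'=(g_1,\ldots,g_r)$ of $\bD$. The $g_i$ generate the unit ideal of $F[x]$, so on clearing denominators we find a non-zero $a \in \bk \cap J'$. Now $a\bD$ is free of rank one, and $J'/a\bD$ is a finitely generated submodule of the coherent module $\bD/a\bD$. Thus $J'$ is finitely presented.
\end{proof}

\subsection{Connections}

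Let $E$ be a non-negatively graded $\bD$-module. A {\bf connection} on $E$ is a $\bk$-linear map $\nabla \colon E \to E$ of degree $-1$ such that
\begin{displaymath}
\nabla(x^{[m]}a)=x^{[m]}\nabla(a)+x^{[m-1]}a \qquad (a \in E,\ m \ge 1).
\end{displaymath}

\begin{proposition} \label{prop:connection}
If $\nabla$ is a connection on $E$ with kernel $Z$, then the multiplication map $\mu \colon \bD \otimes_{\bk} Z \to E$ is an isomorphism.
\end{proposition}

\begin{proof}
We have a commutative diagram with exact rows
\begin{displaymath}
\begin{tikzcd}
0 \ar{r} & Z_n \ar{r} \ar[equal]{d} & (\bD \otimes_{\bk} Z)_n \ar{r} \ar{d}{\mu_n} & (\bD \otimes_{\bk} Z)_{n-1} \ar{r} \ar{d}{\mu_{n-1}} & 0 \\
0 \ar{r} & Z_n \ar{r} & E_n \ar{r}{\nabla} & E_{n-1}
\end{tikzcd}
\end{displaymath}
where the upper surjection kills $x^{[0]} \otimes z$ and takes $x^{[m]} \otimes z$ to $x^{[m-1]} \otimes z$ for $m \ge 1$. If $\mu_{n-1}$ is bijective, then the lower row is also exact on the right, and $\mu_n$ is bijective by the five lemma. The result follows by induction, starting from $n=-1$.
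\end{proof}

\section{Cohomology with coefficients in an $\FI$-module} \label{s:coh}

\subsection{The module structure} \label{ss:gamma}

Put $\Gamma(M)=\bigoplus_n M_n^{S_n}$. Given $a \in M_n^{S_n}$ and an $n$-element subset $T$ of a finite set $S$, let $a_T \in M(S)$ be the image of $a$ under any injection $[n] \to S$ with image $T$. Define
\begin{equation} \label{eq:action}
x^{[m]}a=\sum_{T \subset [n+m],\ |T|=n} a_T.
\end{equation}
An $n$-element subset of $[n+m+\ell]$ lies in $\binom{m+\ell}{m}$ subsets of size $n+m$, so this makes $\Gamma(M)$ a graded $\bD$-module. Thus $\Gamma$ is a left-exact functor from all $\FI$-modules to graded $\bD$-modules. Let $\Gamma^t$ be its $t$th right derived functor, which we also apply to bounded-below complexes $X$. The functor $M \mapsto M_n$ is exact and has an exact left adjoint, so it takes injective $\FI$-modules to injective $\bk[S_n]$-modules. Hence
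\begin{displaymath}
\Gamma^t(X)_n=\rH^t(S_n,X_n),
\end{displaymath}
with hypercohomology on the right.

This is the $\bD$-module structure of \cite[\S 4.1]{periodicity}. There, $x^{[m]}$ acts by inflation to $S_n \times S_m$, followed by the map $M_n \to M_{n+m}$ and corestriction to $S_{n+m}$. That composite is a morphism of $\delta$-functors, and so is determined by its effect for $t=0$, which is \eqref{eq:action}.

\subsection{Cohomology of induced modules}

\begin{proposition} \label{prop:induced}
If $V$ is a finitely generated $\bk[S_d]$-module, then $\Gamma^t(\cI(V))$ is a finitely presented $\bD$-module for all $t$.
\end{proposition}

\begin{proof}
For any $\FI$-module $M$, restriction from $S_n$ to $S_{n-1}$ defines a map $\rho \colon \Gamma^t(M)_n \to \Gamma^t(\Sigma M)_{n-1}$; we put $\rho=0$ when $n=0$. We claim that
\begin{equation} \label{eq:leibniz}
\rho(x^{[m]}a)=x^{[m]}\rho(a)+\iota_*(x^{[m-1]}a) \qquad (a \in \Gamma^t(M)_n,\ m \ge 1).
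\end{equation}
All three terms are morphisms from the universal $\delta$-functor $\Gamma^{\bullet}(-)_n$ to the $\delta$-functor $\Gamma^{\bullet}(\Sigma(-))_{n+m-1}$, so it suffices to take $t=0$. In \eqref{eq:action}, the subsets $T$ that contain $n+m$ contribute the first term on the right of \eqref{eq:leibniz}, and the other subsets contribute the second. This proves the claim.

Now take $M=\cI(V)$ and put $\nabla=\pi_* \rho$. Since $\pi\iota=\id$, equation \eqref{eq:leibniz} shows that $\nabla$ is a connection on $\Gamma^t(M)$. By Proposition~\ref{prop:connection}, we have $\Gamma^t(M) \cong \bD \otimes_{\bk} Z$ with $Z=\ker(\nabla)$. It remains to show that $Z$ is a finitely generated $\bk$-module. Each $\rH^t(S_n,M_n)$ is a finitely generated $\bk$-module, so we only need $Z_n=0$ for $n \gg 0$.

Let $n>d$. Restricting to $S_d \times S_{n-d}$ and projecting to the summand $V([d])$ gives the Shapiro isomorphism $\rH^t(S_n,M_n) \cong \rH^t(S_d \times S_{n-d},V)$. As $\nabla$ is also a restriction followed by a projection, and that projection is the identity on $V([d])$, it corresponds to the restriction map
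\begin{displaymath}
\rH^t(S_d \times S_{n-d},V) \to \rH^t(S_d \times S_{n-d-1},V).
\end{displaymath}
Compare the Hochschild--Serre spectral sequences of the two sides. The group $S_{n-d}$ acts trivially on $V$. So if $n-d>2t+2$, Theorem~\ref{thm:nakaoka} shows that restriction is bijective on $\rH^i(S_d,\rH^j(S_{n-d},V))$ for all $i$ and all $j \le t+1$. It is then bijective on the abutment in degree $t$, and so $Z_n=0$.
\end{proof}

\subsection{Proof of the main theorem}

For any $\FI$-module $M$, define
\begin{displaymath}
K^t(M)=\Gamma^t(C(M)),
\end{displaymath}
and let $\eta \colon \Gamma^t(M) \to K^t(M)$ be induced by the map of complexes $M \to C(M)$. Both are functorial in $M$. Call $M$ {\bf good} if
\begin{itemize}
\item[(i)] $K^t(M)$ is finitely presented for all $t$, and
\item[(ii)] $\tC(M)_n$ is acyclic for all $n \gg 0$.
\end{itemize}
Condition (ii) says that $M_n \to C(M)_n$ is a quasi-isomorphism for $n \gg 0$, and this makes $\eta$ bijective in those degrees. Thus Theorem~\ref{thm:main} is a consequence of the following.

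\begin{theorem}
Every finitely generated $\FI$-module is good.
\end{theorem}

\begin{proof}
We begin with two observations. First, $\cI(V)$ is good if $V$ is finitely generated, by Propositions~\ref{prop:complex}(c) and~\ref{prop:induced}. Second, if two terms of a short exact sequence are good, then so is the third. For (ii), this holds because $\tC$ is exact. For (i), exactness of $C$ gives a long exact sequence for $K^{\bullet}$. It exhibits $K^t$ of the third module as an extension of a kernel by a cokernel of maps between finitely presented $\bD$-modules, and Proposition~\ref{prop:coherent} applies.

Let $M$ be finitely generated in degrees $\le d$. We use induction on $d$; if $d=-1$ then $M=0$. The cokernel of $\cI(M_d) \to M$ is finitely generated in degrees $\le d-1$, and so is good. We may therefore replace $M$ by the image of this map. Proposition~\ref{prop:step} now applies. Since $\cI(V/W)$ is good, we are reduced to showing that $Q$ is good, where $\Sigma^N Q$ is finitely generated in degrees $\le d-1$.

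By induction, $\Sigma^N Q$ and its quotient $\Sigma^N Q/\iota(Q)$ are good, and hence so is $\iota(Q)$. The kernel of $Q \to \iota(Q)$ is torsion, so $C(Q) \cong C(\iota(Q))$ by Proposition~\ref{prop:complex}(b). Thus $Q$ satisfies (i). It satisfies (ii) because $\Sigma^N Q$ does, by Proposition~\ref{prop:complex}(a). This completes the proof.
\end{proof}

\begin{remark} \label{rmk:compare}
We compare $K^t(M)$ with the module in \cite[\S 4.3]{periodicity}; nothing above depends on this. That module is $\Gamma^t(I^{\bullet})$, where $0 \to M \to I^0 \to \cdots \to I^r \to 0$ is Nagpal's complex. Its cohomology is torsion, and each $I^j$ has a finite filtration with induced quotients. By Proposition~\ref{prop:complex}, both maps in
\begin{displaymath}
C(M) \longrightarrow \Tot C(I^{\bullet}) \longleftarrow I^{\bullet}
\end{displaymath}
are quasi-isomorphisms. Hence $K^t(M) \cong \Gamma^t(I^{\bullet})$, compatibly with the maps from $\Gamma^t(M)$.
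\end{remark}

\begin{thebibliography}{CEFN}

\bibitem[CEF]{cef} T.~Church, J.~S. Ellenberg, B.~Farb, FI-modules and stability for representations of symmetric groups, \emph{Duke Math. J.} {\bf 164} (2015), 1833--1910.

\bibitem[CEFN]{cefn} T.~Church, J.~S. Ellenberg, B.~Farb, R.~Nagpal, FI-modules over Noetherian rings, \emph{Geom. Topol.} {\bf 18} (2014), 2951--2984. arXiv:1210.1854.

\bibitem[Dj]{djament} A.~Djament, Des propri\'et\'es de finitude des foncteurs polynomiaux, \emph{Fund. Math.} {\bf 233} (2016), 197--256.

\bibitem[Do]{dold} A.~Dold, Decomposition theorems for $S(n)$-complexes, \emph{Ann. of Math.} {\bf 75} (1962), 8--16.

\bibitem[Nag]{nagpal} R.~Nagpal, FI-modules and the cohomology of modular representations of symmetric groups. arXiv:1505.04294.

\bibitem[Nak]{nakaoka} M.~Nakaoka, Decomposition theorem for homology groups of symmetric groups, \emph{Ann. of Math.} {\bf 71} (1960), 16--42.

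\bibitem[NS1]{dp} R.~Nagpal, A.~Snowden, The module theory of divided power algebras, \emph{Illinois J. Math.} {\bf 61} (2017), 287--353. arXiv:1606.03431.

\bibitem[NS2]{periodicity} R.~Nagpal, A.~Snowden, Periodicity in the cohomology of symmetric groups via divided powers, \emph{Proc. Lond. Math. Soc.} {\bf 116} (2018), 1244--1268. arXiv:1705.10028.

\bibitem[NSS]{nss} R.~Nagpal, S.~V Sam, A.~Snowden, Periodicity in the cohomology of finite general linear groups via $q$-divided powers. arXiv:1910.05690.

\bibitem[Ra]{ramos} E.~Ramos, On the degree-wise coherence of $\mathrm{FI}_G$-modules. arXiv:1606.04514.

\bibitem[SP]{stacks} The Stacks Project, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
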